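\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Pf}{\emph{Proof}. }
\newcommand{\EPf}{\hfill$\square$\medskip}

\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lk}{\mathfrak k}
\newcommand{\Lt}{\mathfrak t}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sff}{\mathrm{II}}
\DeclareMathOperator{\arccot}{arccot}

\newtheorem*{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{Focal radii of orbits and the Casimir operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, free of classification, that every isometric action
of a compact Lie group on a unit sphere has an explicit orbit with principal
curvatures at most~$2$ in absolute value. This implies the theorem of
Gorodski and Saturnino, in which the bound is~$4\sqrt{14}$.
\end{abstract}

\maketitle

Consider an isometric action of a compact Lie group $K$ on the unit
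sphere~$S^n$, and write $\rho$ for the corresponding representation
on~$\R^{n+1}$. The \emph{focal radius} of an orbit is the infimum of the
distances to its focal points, measured along normal geodesics. It can be
arbitrarily small for orbits near a singular one, so the natural question is:
\begin{quote}
\emph{Is there always some orbit whose focal radius exceeds a universal
constant?}
\end{quote}
Gorodski and Saturnino~\cite{GS} showed that there is. For an effective action
with $\rho$ irreducible, they found an orbit of focal radius at least
$\arccot(C)$ if $\rho$ has an invariant complex structure, and at least
$\arccot(C\sqrt2)$ otherwise. Here $C$ is the largest of certain constants
attached to the Cartan types of the simple factors of~$K$; these range from
$\sqrt6$, for $G_2$, to $4\sqrt7$, for~$E_8$. Their estimate is an ingredient
of the diameter gap theorem for quotients of spheres~\cite{GLLM}.

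We prove that one can always take $C=\sqrt2$. The group need not be connected,
and the representation need not be irreducible.

\begin{thm}
Every isometric action of a compact Lie group $K$ on $S^n$ has an orbit whose
principal curvatures are at most $2$ in absolute value, and whose focal radius
is therefore at least $\arccot(2)$. If $\rho$ has an invariant complex
structure, the same holds with $\sqrt2$ in place of~$2$.
\end{thm}

As in~\cite{GS}, the orbit is that of a highest weight vector or of its real
part. The argument in that paper reduces to simple groups, and then treats the
four classical families by separate matrix estimates and the exceptional
groups by computer. For representations of real type it also relies on the
classification of those with Dadok invariant~$2$, quoted from~\cite{GT}.

The closest recent work concerns K\"ahler geometry. In the complex case the
orbit projects to a flag manifold in projective space. By the Gauss equation,
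this manifold has holomorphic sectional curvature $4-2\|\sff(u,u)\|^2$ in the
direction of a unit vector~$u$. Li and Petersen~\cite{LP} proved that all
invariant K\"ahler metrics on flag manifolds have positive holomorphic
sectional curvature. They compute the curvature from the invariant connection
and rewrite it as an integral of squares. Lee~\cite{Lee} gave a second proof,
using K\"ahler reduction for unitary flag manifolds and totally geodesic
embeddings for the others. Thus the bound $\sqrt2$ can be deduced from either
paper, and our contribution in the complex case is the proof.

That proof needs no curvature formula. We differentiate twice the quadratic
equation that the Casimir operator imposes on the orbit, and evaluate the
result in a direction of largest curvature. The equation is due to Kostant
(see~\cite{Li}), and the one-parameter group $e^{tD}$ used below corresponds to
the exponential damping in~\cite{LP}. For representations of real type we
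follow~\cite{GS} in projecting the complex orbit to the real form, but an
elementary lemma on weights replaces the classification. Apart from textbook
facts about focal points and representations, everything used is proved here.

\section{Preliminaries}

\subsection{Remarks on focal points}\label{geometric}

Let $\Lk$ be the Lie algebra of $K$, and let $p\in S^n$. The orbit $Kp$ has
tangent space $\Lk p$ at $p$, and its normal space in the sphere is
$(\R p+\Lk p)^\perp$. For $x\in\Lk$, the curve $\exp(tx)p$ has initial velocity
$xp$ and acceleration $x^2p$. Hence the second fundamental form satisfies
\begin{equation}\label{sff}
\sff_p(xp,xp)=\text{the component of $x^2p$ orthogonal to $\R p+\Lk p$}.
\end{equation}
Let $\kappa(p)$ be the least number $\kappa\geq0$ such that
$\|\sff_p(w,w)\|\leq\kappa\|w\|^2$ for all $w\in\Lk p$. By homogeneity,
$\kappa(p)$ bounds the absolute values of all principal curvatures of~$Kp$.
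A unit speed normal geodesic meets a focal point at time $t\in(0,\pi)$ exactly
when $\cot t$ is a principal curvature for its initial direction. So
\emph{the focal radius of $Kp$ is at least $\arccot\kappa(p)$}.

By~\eqref{sff}, $\kappa(p)$ is unchanged if we replace $K$ by its identity
component, and then replace $\R^{n+1}$ by an invariant subspace containing~$p$.

\subsection{Remarks on highest weight vectors}\label{algebraic}

Until the end of Section~\ref{real}, $K$ is connected and $V$ is a nontrivial
irreducible unitary representation of $K$, with Hermitian product
$\langle\cdot,\cdot\rangle$. Put $\Lg=\Lk\otimes\C$. Fix a maximal torus with
Lie algebra $\Lt$, a system $\Delta^+$ of positive roots, and a $K$-invariant
inner product $(\cdot,\cdot)$ on $i\Lk$, which we also transfer to weights.
Let $v$ be a unit highest weight vector, of weight $\lambda\neq0$.

We use the following standard facts~\cite{BtD}. Distinct weight spaces are
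orthogonal, and the Weyl conjugates of $\lambda$ have multiplicity one. For
$\alpha\in\Delta^+$, the number $m_\alpha=2(\lambda,\alpha)/(\alpha,\alpha)$ is
a nonnegative integer, and $v$ generates an irreducible module of dimension
$m_\alpha+1$ over the copy of $\mathfrak{sl}_2$ attached to~$\alpha$. It
follows that the subspace $E:=\Lg v$ is a sum of lines with distinct weights:
\begin{equation}\label{lines}
E=\C v\oplus\bigoplus_{\alpha\in\Delta^+,\ (\lambda,\alpha)>0}\Lg_{-\alpha}v.
\end{equation}
Moreover, $\Lg=\Lk+i\Lt+\sum_{\alpha\in\Delta^+}\Lg_\alpha$ gives
\begin{equation}\label{tangent}
E=\R v+\Lk v.
\end{equation}

Write $z^\nu$ for the component of $z\in V$ orthogonal to $E$, and define
\[ B:E\times E\to E^\perp,\qquad B(xv,yv)=(xyv)^\nu\quad(x,y\in\Lg). \]
The right-hand side is symmetric in $x$ and $y$, because $[x,y]v\in E$. It
depends on $y$ only through $yv$, hence on $x$ only through $xv$. Thus $B$ is
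well defined and complex bilinear, and $B(v,v)=0$. By~\eqref{sff}
and~\eqref{tangent}, the second fundamental form of $Kv$ is the restriction of
$B$ to $\Lk v$ (compare~\cite[\S2]{GS}).

Finally, let $h\in i\Lt$ be dual to $\lambda$, and consider the Hermitian
operator
\[ D=(\lambda,\lambda)-h \]
on $V$. It kills $v$ and acts on $\Lg_{-\alpha}v$ as the scalar
$(\lambda,\alpha)$. So~\eqref{lines} shows that
\begin{equation}\label{positive}
\langle Du,u\rangle>0\qquad\text{for } u\in E\setminus\C v.
\end{equation}
For $t\in\R$, the operator $g=e^{tD}$ fixes $v$ and normalizes the image of
$\Lg$ in $\mathrm{End}(V)$. It therefore preserves $E$ and, being Hermitian,
also $E^\perp$. Since $gxv=(gxg^{-1})v$ and $gx^2v=(gxg^{-1})^2v$, we obtain
\begin{equation}\label{equivariance}
B(e^{tD}u,e^{tD}u)=e^{tD}B(u,u)\qquad\text{for } u\in E.
\end{equation}

\section{The case of complex representations}\label{complex}

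We first bound $B$ with the operator $D$ inserted on both sides of the
inequality, and then remove~$D$.

\begin{lem}\label{casimir}
If $u\in E$ is a unit vector and $\eta=B(u,u)$, then
$\langle D\eta,\eta\rangle\leq4\langle Du,u\rangle$.
\end{lem}

\Pf Take an orthonormal basis $(x_j)$ of $i\Lk$, and put
$c_j=\langle x_jv,v\rangle$. For $x\in i\Lk$ we have
$\langle xv,v\rangle=(x,h)$: this holds on $i\Lt$, and both sides vanish on its
orthogonal complement, which lies in the sum of the root spaces. Hence
$\sum c_jx_j=h$ and $\sum c_j^2=(\lambda,\lambda)$. In terms of the Hermitian
operators $y_j=x_j-c_j$ on $V$, this gives $\sum c_jy_j=-D$, and so
\[ Q:=(\lambda,\lambda)-\sum_jx_j\otimes x_j
   =D\otimes1+1\otimes D-\sum_jy_j\otimes y_j. \]
The first expression shows that $Q$ is a Hermitian operator on $V\otimes V$
which commutes with $K$, and hence with $\Lg$. In particular, $Q$ preserves the
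weight space of weight $2\lambda$, which is the line through $v\otimes v$.
Since $\langle Q(v\otimes v),v\otimes v\rangle=(\lambda,\lambda)-\sum c_j^2=0$,
we have $Q(v\otimes v)=0$.

Choose $x,x'\in\Lg$ with $u=xv$ and $\eta=x^2v-x'v$. Then $Q$ also kills
\[ (x^2-x')(v\otimes v)=a+b,\qquad\text{where}\quad
   a=\eta\otimes v+v\otimes\eta,\quad b=2\,u\otimes u. \]
From $Qa=-Qb$ and $Q=Q^*$ we get $\langle Qa,a\rangle=\langle Qb,b\rangle$.

We evaluate both sides with the second expression for $Q$. Each of the four
terms of $\langle(y_j\otimes y_j)a,a\rangle$ has a factor
$\langle y_jv,v\rangle$ or $\langle y_jv,\eta\rangle$. Both factors are zero,
the latter because $y_jv\in E$. Using also $Dv=0$ and $\eta\perp v$, we find
\[ 2\langle D\eta,\eta\rangle=\langle Qa,a\rangle=\langle Qb,b\rangle
   =8\langle Du,u\rangle-4\sum_j\langle y_ju,u\rangle^2
   \leq8\langle Du,u\rangle, \]
as required. \EPf

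\begin{prop}\label{prop-complex}
We have $\|B(u,u)\|\leq\sqrt2\,\|u\|^2$ for all $u\in E$. In particular,
$\kappa(v)\leq\sqrt2$.
\end{prop}

\Pf Let $\kappa$ be the maximum of $\|B(u,u)\|$ on the unit sphere of $E$.
Choose $u$ attaining it, and put $\eta=B(u,u)$. We may assume $\kappa>0$, so
that $u\notin\C v$. By~\eqref{equivariance},
\[ \|e^{tD}\eta\|^2\leq\kappa^2\,\|e^{tD}u\|^4\qquad\text{for all } t\in\R, \]
with equality at $t=0$. The two sides therefore have the same derivative
at~$0$. Together with Lemma~\ref{casimir}, this says
\[ 2\kappa^2\langle Du,u\rangle=\langle D\eta,\eta\rangle
   \leq4\langle Du,u\rangle. \]
Now~\eqref{positive} gives $\kappa^2\leq2$. \EPf

\section{The case of representations of real type}\label{real}

Suppose in addition that $V=W\otimes\C$, where $W$ is an orthogonal
representation. Conjugation $z\mapsto\bar z$ over $W$ is antiunitary, commutes
with $K$, and exchanges the weight spaces of weights $\mu$ and $-\mu$. The map
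\[ P:V\to W,\qquad Pz=(z+\bar z)/\sqrt2, \]
is real linear and $K$-equivariant, and it satisfies
\begin{equation}\label{norm}
\|Pz\|^2=\|z\|^2+\mathrm{Re}\,\langle z,\bar z\rangle\leq2\|z\|^2.
\end{equation}
As $v\perp\bar v$, the point $p=Pv$ lies in the unit sphere of $W$. To compare
$Kp$ with $Kv$, we need to know the position of $E$ relative to its
conjugate~$\bar E$.

\begin{lem}\label{splitting}
We have $E=(E\cap\bar E)\oplus(E\cap\bar E^\perp)$.
\end{lem}

\Pf By~\eqref{lines}, each of $E$ and $\bar E$ is a sum of lines with distinct
weights. So it is enough to show that, if a weight $\mu$ occurs in both, the
two corresponding lines coincide. This is obvious if $\mu$ has multiplicity one
in $V$. Otherwise neither $\mu$ nor $-\mu$ is Weyl conjugate to $\lambda$.
Both occur in $E$, so
\[ \mu=\lambda-\alpha,\qquad-\mu=\lambda-\beta \]
for positive roots $\alpha$, $\beta$ with $m_\alpha,m_\beta\geq1$. If
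$m_\alpha=1$, then $\mu$ is the reflection of $\lambda$ in $\alpha^\perp$,
which is excluded. Hence $m_\alpha\geq2$, that is, $(\mu,\alpha)\geq0$. In the
same way $(\mu,\beta)\leq0$. Therefore
\[ 2(\mu,\mu)=(\mu,\beta-\alpha)\leq0, \]
so $\mu=0$ and $\alpha=\beta=\lambda$. Now $v$ generates a three-dimensional
module over the $\mathfrak{sl}_2$ attached to the root $\lambda$, with weights
$\lambda$, $0$, $-\lambda$. This module contains $\bar v$, since $-\lambda$ has
multiplicity one in $V$. Its zero weight line is thus equal to both
$\Lg_{-\lambda}v\subset E$ and $\Lg_\lambda\bar v\subset\bar E$. \EPf

\begin{prop}\label{prop-real}
We have $\kappa(p)\leq2$.
\end{prop}

\Pf By~\eqref{tangent}, $P(E)=\R p+\Lk p$. Given $w\in\Lk p$, we can therefore
use Lemma~\ref{splitting} to write $w=Pu$, where
\[ u=u_0+u_1,\qquad u_0\in E\cap\bar E^\perp,\quad u_1\in E\cap\bar E. \]
Replacing $u_1$ by $(u_1+\bar u_1)/2$, which still lies in $E\cap\bar E$ and
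has the same image under $P$, we may assume $u_1=\bar u_1$. Since
$u_0\perp\bar E$ and $\bar u_0\perp E$, we then have
$\langle u,\bar u\rangle=\|u_1\|^2\geq0$. So $\|u\|\leq\|w\|$ by~\eqref{norm}.

Write $u=sv+xv$ with $s\in\R$ and $x\in\Lk$. Then $w=sp+xp$, and $s=0$ because
$w$ and $xp$ are orthogonal to $p$. It follows that $x^2p=P(x^2v)$ differs from
$P(B(u,u))$ by an element of $P(E)=\R p+\Lk p$. By~\eqref{sff}, \eqref{norm}
and Proposition~\ref{prop-complex},
\[ \|\sff_p(w,w)\|\leq\|P(B(u,u))\|\leq\sqrt2\,\|B(u,u)\|
   \leq2\|u\|^2\leq2\|w\|^2, \]
which is the assertion. \EPf

\section{Conclusion}

We now prove the Theorem. By Subsection~\ref{geometric}, we need a point $p$
with $\kappa(p)\leq2$, or with $\kappa(p)\leq\sqrt2$ in the complex case, and
we may assume that $K$ is connected.

An invariant complex structure $J$ can always be replaced by an orthogonal one.
Indeed, the orthogonal factor $U$ in the polar decomposition $J=US$ commutes
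with $K$, and comparison with $J=-J^{-1}=(-U^{-1})(US^{-1}U^{-1})$ gives
$U^2=-1$.

Suppose first that $\rho$ has an invariant complex structure. We may then
regard $\rho$ as unitary, and we choose an irreducible complex
subrepresentation $V$. If $V$ is trivial, $\kappa$ vanishes on its unit sphere.
Otherwise Proposition~\ref{prop-complex} gives a point with
$\kappa\leq\sqrt2$.

In general, choose an irreducible real subrepresentation $W$ of $\rho$, which
again we may assume to be nontrivial. If $W$ has an invariant complex
structure, the previous case applies to it. If it has none, then $W\otimes\C$
is irreducible~\cite[\S II.6]{BtD}, and Proposition~\ref{prop-real} gives a
point with $\kappa\leq2$. The Theorem is proved. \EPf

There is little room to improve the constants. For the representation of
$\mathsf{SU}(2)$ of dimension $k+1\geq3$, the standard lowering operator $f$
satisfies $\|fv\|^2=k$ and $\|f^2v\|^2=2k(k-1)$. Hence $\kappa(v)^2=2-2/k$, and
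$\sqrt2$ is optimal in Proposition~\ref{prop-complex}. For the adjoint
representation of $G_2$, the principal curvatures of the orbit through a unit
vector $p\in\Lt$ are, up to sign, the cotangents of the angles between $p$ and
the walls not containing it (see~\cite{BCO}). One of these angles is at most
$\pi/6$, so every orbit has $\kappa\geq\sqrt3$. The best constant in the first
assertion of the Theorem thus lies between $\sqrt3$ and~$2$.

\end{document}
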